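\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\pos}{\operatorname{pos}}

\title{Nearly Monotone Digital Segments with Sublinear Error\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The consistent digital segment problem asks for a grid path between every two points of $\Z^d$, such that the paths obey the incidence rules of Euclidean segments and also stay close to them. In the plane, the optimal error for segments of length $n$ is $\Theta(\log n)$. For $d\ge 3$, the published constructions have linear error.

We obtain error $O(\sqrt n\log^3 n)$ in every fixed dimension, at the price of an additive constant in the monotonicity axiom.
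\begin{itemize}
\item The grid path, symmetry, subsegment and prolongation axioms hold exactly. In particular, any two segments have a connected intersection, and every segment extends to a two-way infinite line.
\item Every segment stays within a constant distance of the bounding box of its endpoints.
\end{itemize}
We first build a path system on an auxiliary periodic graph, one coordinate at a time, and then realize a subdivision of that graph as a spanning subgraph of the grid.
\end{abstract}

\section{Introduction}

Geometric algorithms rely on simple facts about segments: a part of a segment is a segment, two segments meet in a connected set, and a segment can always be extended. These facts fail when segments are rounded to a grid. For example, two rounded segments may separate and meet again many times.

Luby~\cite{Luby} and Chun, Korman, N\"ollenburg and Tokuyama~\cite{CKNT} therefore approached digital segments through axioms. We view $\Z^d$ as a graph in which points at distance $1$ are adjacent. A system of \emph{consistent digital segments} (CDS) assigns a set $\dig(p,q)$ to all $p,q\in\Z^d$ so that the following hold.
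\begin{itemize}
\item[(S1)] \emph{Grid path.} $\dig(p,q)$ is a path from $p$ to $q$.
\item[(S2)] \emph{Symmetry.} $\dig(p,q)=\dig(q,p)$.
\item[(S3)] \emph{Subsegment.} If $r\in\dig(p,q)$, then $\dig(p,r)\subseteq\dig(p,q)$.
\item[(S4)] \emph{Prolongation.} There is a point $r$ with $\dig(p,q)\subsetneq\dig(p,r)$.
\item[(S5)] \emph{Monotonicity.} If $p_i=q_i$, then $r_i=p_i$ for all $r\in\dig(p,q)$.
\end{itemize}
Given the other axioms, (S5) says that every segment lies in the bounding box of its endpoints. The \emph{error} of $\dig(p,q)$ is its Hausdorff distance from the Euclidean segment $\overline{pq}$. We measure it in terms of $n=\|p-q\|_1$.

The planar case is well understood. Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS} constructed a CDS with error $O(\log n)$, and this is optimal~\cite{Luby,CKNT}. For \emph{rays}, that is, segments with one fixed endpoint, error $O(\log n)$ is achievable in every dimension~\cite{CKNT}. Chiu, Korman, Suderland and Tokuyama~\cite{CKST} proved a lower bound of $\Omega(\log^{1/(d-1)}n)$ for rays. Relaxed axioms have also been studied for rays: constant error is possible without (S5)~\cite{CKNT}, and in the plane without (S4)~\cite{CKST,GZ}.

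Much less is known for all pairs when $d\ge3$. Traversing the bounding box one coordinate at a time gives a CDS with linear error. Chiu and Korman~\cite{CK} showed that the natural extension of the planar construction is severely constrained, and asked whether error $o(n)$ is possible. We know of no published construction that achieves this even if (S5) is dropped altogether.

\begin{center}
\emph{Question: Can all pairs of points of $\Z^d$ be joined by consistent, prolongable paths with error $o(n)$?}
\end{center}

\subsection{Our Results}

We show that the answer is yes in every dimension, and that the paths can be made monotone up to an additive constant.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there are a constant $C$ and a system of paths in $\Z^d$ satisfying (S1)--(S4) such that, for all $p\ne q$ and $n=\|p-q\|_1$:
\begin{enumerate}
\item the error of $\dig(p,q)$ is at most $C\sqrt n\log^3(n+1)$;
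\item every $r\in\dig(p,q)$ satisfies $\min(p_i,q_i)-C\le r_i\le\max(p_i,q_i)+C$ for all $i$;
\item $\dig(p,q)$ has at most $Cn$ edges.
\end{enumerate}
\end{theorem}

One system serves the whole infinite grid, and the bounds do not depend on where the segment lies. Theorem~\ref{thm:main} settles the existence of sublinear error under (S1)--(S4). It does not answer the five-axiom question of~\cite{CK}, which requires the second item with $C=0$. We also make no claim that the exponent $1/2$ is optimal.

\section{Technical Overview}

\subsection{Previous Works}

We start with the planar construction of~\cite{CPS}, which builds on~\cite{Luby,CKNT}. Split $\Z^2$ into the layers $x+y=k$, and fix a total order on the layers. A segment of positive slope that must make $j$ vertical steps makes them at the first $j$ of its layers in this order. Of any two such paths, one steps up in every common layer where the other does, so they cannot separate and meet again. The error is controlled by the discrepancy of the order. We use this rule in Section~\ref{sec:base}.

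\paragraph{Gluing orthants.}
The same rule handles a single orthant of directions in $\Z^d$~\cite{CPS}. However, the orthant with sign vector $\sigma$ uses the layers $\sigma\cdot x=k$, and two adjacent orthants must agree on every segment parallel to their common facet. For the construction studied in~\cite{CK}, this forces the order to be invariant under a shift by $2$, and the error becomes linear.

\paragraph{Covering every point.}
Without (S5), one might draw accurate paths on a coarse grid and attach the remaining points by short branches. A segment that ends at the tip of such a branch cannot be prolonged. Under (S4), the segments from any one point must form a spanning tree with no dead ends, and under (S3) all of these trees must agree with one another.

\subsection{Our Construction}

We work in an auxiliary graph with a distinguished perfect matching, whose edges we call \emph{rails}. We construct two-way infinite paths, called \emph{lines}, with connected pairwise intersections, such that any two rails lie on a common line. These properties survive when rails are subdivided. Thus a rail can be stretched to sweep up any nearby grid points without creating a dead end.

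To add a coordinate, we place a copy of a two-dimensional graph $K$ above each line. The graph $K$ has four partitions into infinite paths, running horizontally, vertically, and along the two diagonals. Between two consecutive directions we apply the planar order rule. Paths closer to horizontal use an order on the old rails, and paths closer to vertical use an order on the new coordinate. Neither order involves a signed sum of coordinates, so the conflict between orthants does not arise. The price is that the paths make small loops, which is why (S5) holds only approximately.

Section~\ref{sec:base} constructs $K$. Section~\ref{sec:high} carries out the induction and embeds the result in $\Z^d$.

\section{Preliminaries}

Implicit constants depend only on the dimension. Logarithms have base $2$, and $\beta(k)=\sqrt k\log^3(k+1)$. We write $P_b$ for the path on $b$ vertices and $\times$ for the Cartesian product of graphs. For vertices $u,v$ of a path $\lambda$, the subpath between them is $\lambda[u,v]$. A family of paths is \emph{consistent} if $\lambda[u,v]=\lambda'[u,v]$ whenever $\lambda$ and $\lambda'$ both contain $u$ and $v$.

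We use three standard results.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{AS}. A sum of $r$ independent mean-zero variables, each of absolute value at most $\Delta$, exceeds $z\Delta\sqrt r$ in absolute value with probability at most $2e^{-z^2/2}$.
\item \emph{The local lemma}~\cite{AS}. Consider events that each depend on finitely many of a family of independent finite-valued variables. If each event has probability at most $p$ and shares variables with at most $D$ others, and $ep(D+1)\le1$, then some assignment avoids them all. By compactness this also holds for countably many events.
\item \emph{Hamilton paths}~\cite{IPS}. In $P_4\times P_4$, any two vertices of opposite colors in the bipartition are the ends of a Hamilton path.
\end{itemize}

\section{Base Construction}\label{sec:base}

\subsection{Construction of $K$ and Its Routes}

The construction depends on a \emph{type} $\tau_s\in\{0,1\}$ for each $s\in\Z$, a total order on the indices $s\in\Z$, and a second total order on the indices $t\in\Z$. All three are arbitrary in this section.

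\paragraph{Vertex set.}
For each $(s,t)\in\Z^2$ take six disjoint edges, called \emph{rails}. Four are horizontal, $L_0,L_1,R_0,R_1$, and each has an \emph{inner} and an \emph{outer} end. Two are vertical, $A$ and $B$, and each has a \emph{bottom} and a \emph{top} end. The vertices of $K$ are the ends of the rails. We omit the index $(s,t)$ when possible, and write $A^-=A(s,t-1)$ and $B^-=B(s,t-1)$.

\paragraph{Edge set.}
The remaining edges are called \emph{links}. For each $(s,t)$ they are as follows.
\begin{itemize}
\item \emph{Ladder.} Take the inner ends of $L_0,L_1,R_0,R_1$, the bottom ends of $A,B$, and the top ends of $A^-,B^-$. On these eight vertices put the two $4$-cycles
\[
(B,\ L_0,\ A^-,\ R_1)\qquad\text{and}\qquad(A,\ R_0,\ B^-,\ L_1).
\]
If $\tau_s=0$, add $L_0R_0$ and $A^-B^-$. If $\tau_s=1$, add $L_1R_1$ and $AB$. In both cases the result is a copy of $P_2\times P_4$.
\item \emph{U-turns.} Join the outer ends of $L_0$ and $L_1$, and the outer ends of $R_0$ and $R_1$.
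\item \emph{Bridges.} For $i=0,1$, join the outer ends of $R_i(s,t)$ and $L_i(s+1,t)$.
\end{itemize}
\emph{Strip} $s$ consists of the rails, ladders and U-turns with first index $s$. The \emph{reflection} sends $s$ to $-s$ and exchanges $L_i\leftrightarrow R_i$ and $A\leftrightarrow B$. It maps each strip to a strip of the same type, so it maps $K$ to the graph built from the reversed sequence of types.

\paragraph{Leaves.}
Define four functions on the rails, and hence on the vertices, by the following table, where $\tau=\tau_s$.
\[
\begin{array}{l|cccccc}
 &L_0&L_1&R_0&R_1&A&B\\\hline
f_H-2t&0&1&0&1&1+\tau&1+\tau\\
f_E-(2t-2s)&0&1&-2&-1&1&0\\
f_N-2s&0&0&1&1&0&1\\
f_W-(2t+2s)&-2&-1&0&1&0&1
\end{array}
\]
The reflection preserves $f_H$, exchanges $f_E$ and $f_W$, and replaces $f_N$ by $1-f_N$. For $F\in\{H,E,N,W\}$, an \emph{$F$-leaf} is the subgraph induced by a level set of $f_F$.

\begin{lemma}\label{lem:leaves}
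Every leaf is a two-way infinite path. The leaves can be oriented so that $(f_H,f_E,f_N,f_W)$ changes along them with the signs
\[
H:(0,-,+,+),\qquad E:(+,0,+,+),\qquad N:(+,+,0,+),\qquad W:(+,+,-,0),
\]
where $+$ means nondecreasing and $-$ means nonincreasing.
\end{lemma}

\begin{proof}
Here are the increments of $(f_H,f_E,f_N,f_W)$ along all the links.
\[
\begin{array}{ll@{\qquad\qquad}ll}
L_0\to B&(1+\tau,0,1,3)&R_0\to A&(1+\tau,3,-1,0)\\
A^-\to R_1&(2-\tau,0,1,3)&B^-\to L_1&(2-\tau,3,-1,0)\\
L_1\to A&(\tau,0,0,1)&R_1\to B&(\tau,1,0,0)\\
B^-\to R_0&(1-\tau,0,0,1)&A^-\to L_0&(1-\tau,1,0,0)\\
L_\tau\to R_\tau&(0,-2,1,2)&A\to B,\ A^-\to B^-&(0,-1,1,1)\\
L_0\to L_1,\ R_0\to R_1&(1,1,0,1)&R_i\to L_i(s+1,t)&(0,0,1,0)
\end{array}
\]
Keeping the links with increment zero, we see that the leaves are concatenations of the following pieces. For $E$ and $H$, consecutive pieces are joined by bridges.
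\[
\begin{array}{lll}
N:&A^-\to L_0\to L_1\to A,&B^-\to R_0\to R_1\to B;\\
E:&L_0\to B\to R_0(s,t+1),&L_1\to A\to R_1(s,t+1);\\
H,\ \tau=0:&L_0\to R_0,&L_1\to A\to B\to R_1;\\
H,\ \tau=1:&L_0\to A^-\to B^-\to R_0,&L_1\to R_1.
\end{array}
\]
Each rail is entered at one end and left at the other. The $W$-leaves are the reflections of the $E$-leaves. The signs can now be read from the increments.
\end{proof}

\paragraph{Cells.}
We use two pairs of families $(F,F')$, each with its own coordinates:
\[
\begin{array}{lll}
\text{\emph{shallow}:}&(F,F')=(H,E),&(x,y)=(-f_E,\ f_H);\\
\text{\emph{steep}:}&(F,F')=(N,E),&(x,y)=(f_E+1,\ f_N).
\end{array}
\]
In both cases $y$ is constant and $x$ is nondecreasing along $F$-leaves, and the roles are exchanged along $F'$-leaves. A \emph{cell} is a nonempty set consisting of all vertices with a given value of $(x,y)$. It is a subpath of one $F$-leaf and of one $F'$-leaf. Its \emph{layer} is $x+y$.

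\begin{lemma}\label{lem:cells}
For either pair, every point $(x,y)$ in an even layer is a cell, and its two leaves traverse it in the same direction. Of any two consecutive points in an odd layer, at least one is a cell.
\end{lemma}

\begin{proof}
For the steep pair, layer $2t$ consists of the cells $L_1(s,t-1)\to A(s,t-1)$, with $y=2s$, and $B(s,t-1)\to R_0(s,t)$, with $y=2s+1$. Layer $2t+1$ consists of the rails $L_0(s,t)$, with $y=2s$, and $R_1(s,t)$, with $y=2s+1$.

For the shallow pair, the cell in layer $2s$ with $y=2t+i$ is $R_i(s-1,t)\to L_i(s,t)$. It continues with $A(s,t)$ if $i=1$ and $\tau_s=0$, and it begins with $B(s-1,t-1)$ if $i=0$ and $\tau_{s-1}=1$. Layer $2s+1$ consists of the rails $B(s,t)$, with $y=2t+1$, if $\tau_s=0$, and of the rails $A(s,t)$, with $y=2t+2$, if $\tau_s=1$.
\end{proof}

\paragraph{Routes.}
Call the cells in even layers \emph{gates}. \emph{Stage} $k$ leads from layer $2k$ to layer $2k+2$. Order the shallow stages by the given order on $s$, and the steep stages by the given order on $t$. There are three moves out of a gate $(x,y)$.
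\begin{itemize}
\item Move $0$ follows the $F$-leaf to the gate $(x+2,y)$.
\item Move $2$ follows the $F'$-leaf to the gate $(x,y+2)$.
\item Move $1$ leads to the gate $(x+1,y+1)$. If $(x+1,y)$ is a cell, follow the $F$-leaf to its first vertex in that cell, and then follow the $F'$-leaf. Otherwise follow the $F'$-leaf to its first vertex in the cell $(x,y+1)$, and then follow the $F$-leaf.
\end{itemize}
A \emph{profile} is a map $D:\Z\to\{0,1,2\}$ that is nonincreasing in the order of the stages and takes the value $1$ at most once. A \emph{shallow} or \emph{steep route} is a two-way infinite path that makes move $D_k$ at every stage $k$, for some profile $D$. The \emph{routes} of $K$ are these paths, together with the reflections of the shallow and steep routes for the reflected data. Thus there are four classes of routes.

We record two facts about profiles. First, a map on a finite set of stages that obeys the two conditions extends to a profile. If it has the value $1$ at $k$, put $2$ before $k$ and $0$ after $k$. Otherwise, put $2$ up to its last $2$, and $0$ elsewhere. Second, any two profiles are pointwise comparable. Indeed, if $k$ precedes $l$, $D_k>D'_k$ and $D_l<D'_l$, then $D_k>D'_k\ge D'_l>D_l$, which forces $D'_k=D'_l=1$.

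\subsection{Properties of $K$}

A route traverses each of its edges in the forward direction of one of its two families. By Lemma~\ref{lem:leaves}, all four functions are monotone along it, with the signs
\begin{equation}\label{eq:signs}
\begin{array}{ll@{\qquad}ll}
\text{shallow:}&(+,-,+,+),&\text{reflected shallow:}&(+,+,-,-),\\
\text{steep:}&(+,+,+,+),&\text{reflected steep:}&(+,+,-,+).
\end{array}
\end{equation}
Since $f_N$ is monotone, a route visits the strips in order, and uses at most one bridge between any two consecutive strips.

\begin{lemma}\label{lem:cover}
Any two rails of $K$ lie on a common route.
\end{lemma}

\begin{proof}
Name the rails $\rho,\rho'$ so that $f_H(\rho)\le f_H(\rho')$. After a reflection we may also assume $f_N(\rho)\le f_N(\rho')$. Use the steep pair if $f_E(\rho)\le f_E(\rho')$, and the shallow pair otherwise. The cells $(x,y)$ and $(x',y')$ of the two rails then satisfy $x\le x'$ and $y\le y'$. If they are equal, a leaf through this cell is the required route.

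Otherwise, the interval between their layers consists of whole stages and at most two half stages. On a half stage we allow only the moves $0$ and $2$, which raise $y$ within that half by $0$ and $1$. Start with all moves equal to $0$. Process the stages in their order, raising each through its allowed moves up to $2$. The total increase of $y$ passes through every integer from $0$ to $(x'-x)+(y'-y)$. Stop when it equals $y'-y$, extend the moves to a profile, and take the route with this profile through $(x,y)$. It reaches $(x',y')$. It contains both cells in full, because a route omits part of a cell that it visits only in the middle of move $1$.
\end{proof}

\begin{lemma}\label{lem:unique}
The routes of $K$ form a consistent family.
\end{lemma}

\begin{proof}
Let two routes contain $u$ and $v$, and write $\Delta f=f(v)-f(u)$.

Suppose first that their classes differ. By~\eqref{eq:signs}, one of the four functions, say $f$, has opposite signs on them, while $f_H$ has the same sign. So $\Delta f\cdot\Delta f_H$ is both nonnegative and nonpositive, and one factor vanishes. That function is constant between $u$ and $v$ on both routes. Both subpaths therefore lie in one leaf, and they coincide.

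Now suppose that the classes agree. We may assume that the routes are both shallow or both steep, with profiles $D\le D'$. A route meets each cell in a subpath, so we are done if $u$ and $v$ lie in one cell. Assume then that they lie in layers $i<j$. Let $\delta_k$ be the $y$-coordinate of the second route minus that of the first in layer $2k$. Since $\delta_{k+1}-\delta_k=D'_k-D_k$, this sequence is nondecreasing.

We claim that a shared cell in layer $2k+1$ implies $\delta_k\le0\le\delta_{k+1}$. If not, then in one half of stage $k$ the first route raises $y$ and the second does not. This gives $D_k\ge1\ge D'_k$, so $D_k=D'_k=1$. A profile is determined by the location of its $1$. Hence $D=D'$, and $\delta$ is a nonzero constant. The routes then share no gate and no cell in any other stage, contradicting $i<j$.

It follows that $\delta_k=0$ whenever $i\le2k\le j$. The routes share all these gates and the moves between them. If $i$ or $j$ is odd, they also share the link from that cell to the adjacent gate, since it is the link on the common leaf of those two cells. Thus they agree from $u$ to $v$.
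\end{proof}

\begin{lemma}\label{lem:local}
Let $K$ and $K'$ use the same order on $t$, and suppose that their types and their orders on $s$ agree on a finite interval $I$. Let $P$ be a finite subpath of a route of $K$ in which every edge other than a bridge lies in a strip indexed by $I$. Then $P$ is a subpath of a route of $K'$.
\end{lemma}

\begin{proof}
By reflection, consider only steep and shallow routes. Steep routes depend neither on the types nor on the order on $s$. A shallow route enters strip $s$ by a bridge with some value $f_H=y$, and leaves by the bridge with $f_H=y+D_s$. Its course in between depends only on $y$, $D_s$ and $\tau_s$. So it suffices to extend $D|_I$ to a profile of $K'$. If $P$ is a single bridge or vertex, it lies on an $H$-leaf, which is a route.
\end{proof}

Finally, we collect the counts needed for the error bound.

\begin{prop}\label{prop:count}
\leavevmode
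\begin{enumerate}
\item Suppose a shallow route enters strip $s$ with $f_H=y$. If $D_s=2$, it contains three rails of the strip. If $D_s=0$, it contains two rails when $y\equiv\tau_s\pmod 2$, and four otherwise.
\item A steep route contains $3j+O(1)$ rails in any $j$ consecutive stages.
\end{enumerate}
\end{prop}

\begin{proof}
The first item follows from the list of pieces in Lemma~\ref{lem:leaves}. For the second, the proof of Lemma~\ref{lem:cells} shows that steep gates have two rails and that every point of an odd layer is a cell with one rail. Move $1$ occurs at most once.
\end{proof}

\section{Higher Dimensional Construction}\label{sec:high}

\subsection{Track Systems and Their Labels}

An $m$-dimensional \emph{track system} has the following data. There is a graph $G$, properly colored black and white, on which $\Z^m$ acts freely, preserving colors and with finitely many orbits of vertices and edges. There is an invariant perfect matching of \emph{rails}. The other edges are \emph{links}, and the components left after deleting the rails are \emph{junctions}. There is an equivariant map $\pos:V(G)\to\Z^m$, and the position of a rail is that of its black end. Finally, there is a family of two-way infinite simple paths, called \emph{lines}, which need not be invariant. We require the following.
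\begin{itemize}
\item[(P1)] For $m=1$, every junction is an edge. For $m\ge2$, every junction is $P_2\times P_b\times P_2^{\,j}$ with $b\in\{2,4\}$ and $0\le j\le m-2$.
\item[(P2)] Any two rails lie on a common line.
\item[(P3)] The lines form a consistent family.
\item[(P4)] If $(\rho_a)_{a\in\Z}$ are the successive rails of a line, then each coordinate of $\pos(\rho_a)$ is within $O(1)$ of a monotone function of $a$.
\item[(P5)] For each such sequence there is a vector $v$, with $\|v\|=\Theta(1)$, such that
\[
\pos(\rho_{a+k})-\pos(\rho_a)=kv+O(\beta(k))\qquad\text{for all }a\in\Z,\ k\ge1.
\]
\end{itemize}
The constants are uniform over all lines. For $m=1$, take the path $\Z$ with rails $\{2a,2a+1\}$ at position $a$, and with the whole path as its only line.

To add a dimension we need an order on the rails that is evenly spread along every line. A \emph{run} is a finite set of consecutive rails of a line.

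\begin{lemma}\label{lem:labels}
The rails of a track system have labels $\omega(\rho)\in[0,1)$ such that every run of $k$ rails has $|J|k+O(\beta(k))$ labels in $J$, for every interval $J\subseteq[0,1)$.
\end{lemma}

\begin{proof}
Regard labels as points of $\R/\Z$. The \emph{discrepancy} of a set $X$ of rails is the supremum over arcs $J$ of
\[
\bigl|\,\#\{\rho\in X:\omega(\rho)\in J\}-|J|\,|X|\,\bigr|.
\]
A \emph{$k$-piece} is the set of rails of a run whose positions lie in a given axis-parallel box with at most $k$ points on each side. By (P5), a $k$-piece lies in a run of $O(k)$ rails. By (P3), it is determined by its first rail, its last rail and its box. Hence each rail belongs to $(k+1)^{O(1)}$ different $k$-pieces. A run of $k$ rails is an $O(k)$-piece, so it suffices to bound the discrepancy of pieces.

Set $a_0=0$, $a_1=2$, and $a_{j+1}=a_j^2$ for $j\ge1$, and let $M_j=3^{a_j}$. Tile $\Z^m$ by cubes of side $M_j$, one of them centered at the origin. These tilings are nested. Start with all labels zero. In round $j=0,1,\dots$, choose a shift for every cube of side $M_j$, and add it to all labels in that cube.

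Let $\Delta_j\ge1$ bound the discrepancy of $M_j$-pieces before round $j$, so that we may take $\Delta_0=O(1)$. Write $M=M_{j+1}$. Choose the shifts independently and uniformly from the multiples of $1/M$. Consider a $k$-piece with $M_j\le k\le M$, and a half-open arc whose ends are multiples of $1/M$. The cubes split the piece into $O(k/M_j)$ parts, each of which is an $M_j$-piece. Their contributions to the signed discrepancy of this arc are independent, have mean zero, and are at most $\Delta_j$ in absolute value. By Hoeffding's inequality, the absolute value of their sum exceeds
\[
c\,\Delta_j\sqrt{(k/M_j)\,a_{j+1}}
\]
with probability at most $2M^{-\Omega(c^2)}$. Each such event shares variables with $M^{O(1)}$ others. For a large constant $c$, the local lemma gives shifts that avoid them all. Approximating an arbitrary arc from inside and outside adds only $O(k/M)=O(1)$. After increasing $c$, the displayed expression therefore bounds the discrepancy of every $k$-piece after round $j$. Taking $k=M$ gives the next value $\Delta_{j+1}$.

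After each round, rotate all labels so that the shift of the central cube is zero. This changes no discrepancy, and now each label changes only finitely often. Let $\omega$ be the limit. On each cube of side $M_{j+1}$, it differs by a constant from the labeling after round $j$. A $k$-piece with $M_j\le k\le M_{j+1}$ meets at most $2^m$ such cubes. Its final discrepancy is thus
\[
O\bigl(c^{j+1}\sqrt{k\,a_1\cdots a_{j+1}}\bigr)=O\bigl(c^{j+1}a_{j+1}\sqrt k\bigr).
\]
For $j\ge1$ we have $a_{j+1}=a_j^2$, $c^{j+1}=O(a_j)$ and $a_j\le\log k$, so this is $O(\beta(k))$. For $j=0$ it is $O(1)$.
\end{proof}

\subsection{Construction of $G'$ from $G$}

Let $G$ be an $m$-dimensional track system. We construct a system $G'$ of dimension $m+1$.

\paragraph{Vertex set.}
For every rail $\rho=uv$ of $G$, with $u$ black, take a \emph{block}. It consists of a strip of type $0$, a strip of type $1$ on its right, and the bridges between them. Denote the outer end of $L_i$ at index $t$ in the first strip by $(u,t,i)$. Denote the outer end of $R_i$ at index $t$ in the second strip by $(v,t,i)$. Both ends of a rail with index $t$ in this block get the position $(\pos(\rho),t)$.

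\paragraph{Edge set.}
Keep the rails and links inside the blocks. For every link $uu'$ of $G$ and all $t,i$, add the link $(u,t,i)(u',t,i)$. The group $\Z^m$ permutes the blocks, and the last factor of $\Z^{m+1}$ shifts $t$.

\paragraph{Lines.}
Order the rails of $G$ by their labels from Lemma~\ref{lem:labels}, breaking ties arbitrarily. Order all strips accordingly, with the two strips of each block consecutive. Order the indices $t\in\Z$ in the same way, using the labels for the one-dimensional system.

Let $\ell$ be an oriented line of $G$. Between two consecutive rails it follows a nonempty path of links. Let $K_\ell\subseteq G'$ consist of the blocks of the rails of $\ell$, and of the copies of these link paths at all $(t,i)$. We read a block through the reflection if $\ell$ traverses its rail from white to black. Then $K_\ell$ is a copy of $K$ in which some bridges are subdivided, and it inherits types and orders. The lines of $G'$ are the routes of all the graphs $K_\ell$. Reversing $\ell$ reflects $K_\ell$ and gives the same routes.

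\paragraph{Properties of $G'$.}
The main point is that routes above different lines agree with one another. Some care is needed, because a line may pass through an end of a rail without using that rail.

\begin{lemma}\label{lem:consistent}
The lines of $G'$ form a consistent family.
\end{lemma}

\begin{proof}
Let $z\ne z'$ lie in the blocks of $\rho$ and $\rho'$. By (P2), fix a line $\ell_0$ of $G$ containing both rails. We show that if a route $\lambda$ of any $K_\ell$ contains $z$ and $z'$, then $\lambda[z,z']$ is a subpath of a route of $K_{\ell_0}$. Lemma~\ref{lem:unique}, applied to $K_{\ell_0}$, then finishes the proof. Note that $\ell$ contains at least one end of each of $\rho,\rho'$.

Suppose $\rho=\rho'$. If $\ell$ does not use $\rho$, then by (P3) it contains only one end of $\rho$, which lies inside a link path. The route $\lambda$ uses at most one copy of that path, so it has at most one vertex in the block, a contradiction. Thus $\ell$ uses $\rho$. Since routes visit strips in order, $\lambda[z,z']$ stays in the block, and Lemma~\ref{lem:local} applies.

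Suppose $\rho\ne\rho'$. Let $Q$ be a shortest subpath of $\ell$ from an end of $\rho$ to an end of $\rho'$. It uses neither rail, and by (P3) it is a subpath of $\ell_0$. So $\ell_0$ contains $\rho,Q,\rho'$ consecutively. Orient both lines along $Q$, and number the strips of $K_\ell$ and $K_{\ell_0}$ to agree along $Q$.

If $\ell$ uses $\rho$, then $\rho$ immediately precedes $Q$ on $\ell$ as well. If not, then $z$ is a copy of the first vertex of $Q$ and lies inside a subdivided bridge of $K_\ell$. In that case extend $\lambda[z,z']$ to include the whole bridge. Treat $z'$ in the same way, and view the result as a path $P$ with unsubdivided bridges.

Every edge of $P$ other than a bridge lies above a rail of $\rho\cup Q\cup\rho'$ that $\ell$ uses. The strips above these rails form an interval on which $K_\ell$ and $K_{\ell_0}$ have the same types and order. By Lemma~\ref{lem:local}, $P$ is a subpath of a route of $K_{\ell_0}$. In $K_{\ell_0}$, a bridge that we completed at $z$ or $z'$ ends exactly at that vertex. So this subpath is $\lambda[z,z']$.
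\end{proof}

\begin{prop}\label{prop:tracks}
$G'$ is a track system. Hence track systems exist in every dimension.
\end{prop}

\begin{proof}
Write colors modulo $2$. In both strips of the block of $uv$, with $c$ the color of $u$, give color $c+i$ to the outer end of $L_i$ and the inner end of $R_i$. Give color $c$ to the top of $A$ and the bottom of $B$. Give the other end of each rail the opposite color. The list of links shows that this is proper on the block. Every vertex $(w,t,i)$ receives the color of $w$ plus $i$, so it is also proper between blocks.

The junctions of $G'$ are the ladders, the $4$-cycles between the two strips of a block, and copies of $J\times P_2$ for the junctions $J$ of $G$. This gives (P1). Any two blocks lie in a common $K_\ell$, so Lemma~\ref{lem:cover} gives (P2). Lemma~\ref{lem:consistent} is (P3). Along a route the strip index and $f_H$ are monotone, and $t=f_H/2+O(1)$. Together with (P4) for $G$, this gives (P4).

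For (P5), reverse $\ell$ if necessary so that the route is shallow or steep. Let $v$ be the vector of $\ell$. There is a threshold $\theta\in[0,1]$ such that the profile equals $2$ on stages with label below $\theta$, and $0$ on stages with label above $\theta$.

Consider a shallow route. In every block but at most one, it makes the same move $0$ or $2$ in both strips, and so enters both with the same parity of $f_H$. The strips have opposite types, so by Proposition~\ref{prop:count} it contains six rails of the block. Across $j$ blocks it therefore contains $6j+O(1)$ rails. Its first $m$ coordinates change by $jv+O(\beta(j))$. By Lemma~\ref{lem:labels}, $f_H$ grows by $4\theta j+O(\beta(j))$. Thus (P5) holds with the vector $(v,2\theta)/6$.

Consider a steep route. In $j$ stages it contains $3j+O(1)$ rails, and $t$ grows by $j+O(1)$. By Lemma~\ref{lem:labels}, $f_N$ grows by $2\theta j+O(\beta(j))$, so the route advances $\theta j/2+O(\beta(j))$ blocks. Applying (P5) to $\ell$ gives (P5) with the vector $(\theta v/2,1)/3$.

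Both vectors have norm $\Theta(1)$, uniformly in $\theta$.
\end{proof}

\subsection{Application: Digital Segments in $\Z^d$}

It remains to put a track system into the grid without leaving any point out.

\begin{lemma}\label{lem:embed}
Let $G$ be a track system of dimension $d\ge3$. After each rail is subdivided $O(1)$ times, $G$ is isomorphic to a spanning subgraph of $\Z^d$. Each vertex $u$ of $G$ is placed at $\Lambda\pos(u)+O(1)$, for a fixed positive diagonal matrix $\Lambda$.
\end{lemma}

\begin{proof}
Cut the second axis into intervals with $4,1,1,4,1,1,\dots$ points, and every other axis into intervals with $4$ points. Call the products of these intervals \emph{rooms}. The rooms form a $d$-dimensional grid, and each is a copy of $P_4^{\,d}$ or $P_4^{\,d-1}$.

\emph{Hamilton paths in rooms.} For $k\ge2$, any two vertices of opposite colors in $P_4^{\,k}$ are the ends of a Hamilton path. The case $k=2$ is quoted in the preliminaries. For the induction, split the box into four copies of $P_4^{\,k-1}$. Pass through the copies from the one containing the black end to the one containing the white end. Cover each by a Hamilton path from a black vertex to a white vertex. Then add each remaining copy by replacing a path edge in the adjacent covered copy with a detour along a Hamilton path of the new copy.

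\emph{Placing junctions.} By (P1), a junction can be placed as a box whose vertices lie in different rooms. In the second coordinate, use two consecutive one-point intervals, together with the point on either side if $b=4$. In every other coordinate with side $2$, straddle the boundary between two intervals. Reflecting the junction in the first coordinate if necessary makes its colors agree with the checkerboard coloring.

\emph{Routing rails.} We find a periodic family of disjoint paths in the grid of rooms, one for each rail, joining the rooms of its two ends. First make a $\Z^d$-periodic drawing in $\R^d$. Represent each junction by a small comb near its position, with the combs pairwise disjoint. A comb has a spine in direction $e_1$ and one tooth in direction $+e_3$ for each vertex of the junction. The teeth are attached at distinct points, on the side of the spine's center given by the first coordinate of the vertex. On each side, vertices with larger third coordinate get the teeth nearer the center. Since $d\ge3$, general position lets us join the tips of the teeth, as the rails prescribe, by a periodic family of disjoint polygonal arcs that otherwise avoid the combs. By approximation, we may take all pieces to be axis-parallel with rational corners.

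Scale the drawing by a large integer $M$, divisible by $3$ and by all denominators, and read it in the grid of rooms. Place each junction within $O(1)$ rooms of the center of its spine. From the room of each of its vertices, walk away from the junction in direction $\pm e_1$ to the hyperplane of the corresponding tooth. Then walk in direction $+e_3$ until clear of the other such walks, and move by $O(1)$ within this hyperplane onto the tooth. The order of the teeth keeps these walks disjoint. For large $M$, continuing along the teeth and arcs gives the required paths. In $\Z^d$ the period lattice is $\Lambda\Z^d$ with $\Lambda=\operatorname{diag}(4M,2M,4M,\dots,4M)$, and it preserves colors.

Now follow the rooms of each rail from its black end to its white end. Cover each room by a Hamilton path from a black entry to a white exit. This is possible because every common face of two rooms contains both colors. We have embedded a subdivision of $G$ so that every room is either completely covered or empty.

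\emph{Filling empty rooms.} Call two adjacent rooms \emph{well joined} if their common face has $4$ points on each of its $d-1$ sides. This relation connects all rooms, since one can first move along the second axis to a thick room. So if an empty room remains, some covered room $X$ is well joined to an empty room $Y$.

In the relative interior of the face of $X$ next to $Y$, choose a point $u$ that is not a vertex of $G$. There are $2^{d-1}$ interior points, and $X$ contains at most one vertex of $G$. The point $u$ has two edges on its subdivided rail. Only two of its grid neighbors lie off the face, and one of them is in the empty room. Hence the rail has an edge $uv$ inside the face. Replace this edge by a detour along a Hamilton path of $Y$ between the neighbors of $u$ and $v$ in $Y$. Do the same in all translates. There are finitely many orbits of rooms, so after $O(1)$ such steps every room is covered.
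\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $d$-dimensional track system from Proposition~\ref{prop:tracks} and embed it by Lemma~\ref{lem:embed}. Its lines become two-way infinite simple grid paths. Every grid point lies on a subdivided rail, so by (P2) any two points lie on a common line. A line that contains an interior point of a rail contains the whole rail, so the lines remain consistent.

Define $\dig(p,q)=\ell[p,q]$ for any line $\ell$ through $p$ and $q$. By consistency, the choice of $\ell$ does not matter. Axioms (S1)--(S3) follow at once. For (S4), take the next point of $\ell$ beyond $q$.

Rails and junctions have bounded size, so (P4) shows that each coordinate along $\ell$ is within $O(1)$ of a monotone function. This proves the second item.

Suppose $\dig(p,q)$ contains $k$ whole rails. It has $O(k+1)$ edges, so we may assume $k\ge1$. By (P5),
\[
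q=p+k\Lambda v+O(\beta(k)),
\]
where $\|\Lambda v\|=\Theta(1)$. Since $\beta(k)=o(k)$, we get $k=O(n)$, which proves the third item. Again by (P5), the $j$-th of these rails lies within $O(\beta(k))$ of $p+j\Lambda v$, and hence of $p+\frac jk(q-p)$. Every point of $\dig(p,q)$ is within $O(1)$ of one of these rails. Every point of $\overline{pq}$ is within $O(1)$ of one of the points $p+\frac jk(q-p)$. The Hausdorff distance is therefore $O(\beta(k))=O(\sqrt n\log^3(n+1))$.
\end{proof}

\end{document}
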